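\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\newcommand{\CB}{{\mathrm{CB}}}
\newcommand{\Hilb}{{\mathrm{Hilb}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{A Cayley--Bacharach theorem and Murphy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

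\begin{document}

\begin{abstract}
We study the locus of finite sets in $\P^n$ satisfying the Cayley--Bacharach condition in degree $r$, whose geometry Levinson and Ullery asked to understand. We prove that for every fixed $r\geq 3$ these loci satisfy Murphy's law: every singularity occurs, and it occurs at sets whose size is within an additive constant of the least possible. The key step is a converse to the Cayley--Bacharach theorem for deformations, which transfers the geometry of Hilbert schemes of curves to sets of points.

As an application, the Fano schemes of Fermat cubics satisfy Murphy's law. For large $r$, we also find the components of the locus that come from smooth curves, and give a criterion for smoothing a natural class of Cayley--Bacharach schemes.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $\Gamma\subset\P^n$ \textbf{satisfies the Cayley--Bacharach condition in degree $r$}, or \textbf{is $\CB(r)$}, if no hypersurface of degree $r$ misses exactly one of its points. We call a minimal nonempty $\CB(r)$ set an \textbf{$r$-circuit}. Every $\CB(r)$ set is a union of $r$-circuits.

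The condition takes its name from the theorem that a transverse intersection of plane curves of degrees $a$ and $b$ is $\CB(a+b-3)$; see \cite{EGH} for the history. Much of the current interest comes from measures of irrationality. A general fiber of a generically finite map from a variety $X$ to projective space satisfies the analogous condition for $|K_X|$ \cite{Bas}, and this has been used to determine the maps of least degree from many varieties (see e.g.\ \cite{BCD}, \cite{BDELU}, \cite{LSU}).

These applications led Levinson and Ullery \cite{LU} to study small $\CB(r)$ sets for their own sake. They conjectured that a $\CB(r)$ set of at most $(d+1)r+1$ points lies on a union of linear spaces whose dimensions sum to at most $d$. Dao and Suresh-Babu \cite{DS} have now proved this. Their argument also shows that an $r$-circuit spanning $\P^n$ satisfies
\begin{equation}\label{eqn:bound}
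|\Gamma|\geq rn+2;
\end{equation}
see also \cite[Theorem 1.3]{LL}. For large $r$, Banerjee proved that small $\CB(r)$ sets lie on curves.

\begin{theorem}[{\cite[Theorem 1.13]{Ban}, in the form stated in \cite{LSU}}]\label{thm:banerjee}
Fix $n$ and $e$. There is a constant $h$ such that, for $r\gg0$, every $\CB(r)$ set in $\P^n$ with at most $(e+1)r-h$ points lies on a reduced curve of degree at most $e$.
\end{theorem}

These theorems describe one set at a time. In \cite[Section 7.1]{LU}, Levinson and Ullery ask how the sets vary. They consider the locus $\mc{CB}(r)$ of $\CB(r)$ sets in the Hilbert scheme $\Hilb(\P^n,m)$ of $m$ points, and ask for its dimension, smooth locus, components and general points. They also ask which non-reduced $\CB(r)$ schemes lie in its closure.

Near an $r$-circuit, $\mc{CB}(r)$ is the locus where the points fail to impose independent conditions on forms of degree $r$. The $r$-circuits therefore form a determinantal scheme $\mc{C}_r(n,m)$. We prove that this scheme can be as singular as any scheme at all.

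\begin{theorem}\label{thm:main}
Fix $r\geq3$ and a singularity type, of finite type over $\mathbb{Z}$. There is a constant $c$ such that, for every $n\gg0$, this singularity type occurs on $\mc{C}_r(n,rn+c)$ at an $r$-circuit spanning $\P^n$.
\end{theorem}

In Vakil's terminology \cite{Vak}, the Cayley--Bacharach loci satisfy \emph{Murphy's law} for each $r\geq3$. This is not an artifact of the scheme structure: passing to reductions, every reduced singularity occurs on the set $\mc{CB}(r)$ with its reduced structure.

The theorem is optimal in two ways. For $r\leq2$, the scheme $\mc{C}_r(n,m)$ is smooth at every spanning circuit (Example \ref{ex:small}). And by \eqref{eqn:bound}, the leading term $rn$ cannot be lowered.

A circuit is the same thing as a minimal linear relation among $r$th powers of linear forms. The theorem therefore has the following consequence.

\begin{corollary}\label{cor:fermat}
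Fix $r\geq3$. Every singularity type of finite type over $\mathbb{Z}$ occurs on a Fano scheme of linear subspaces of a Fermat hypersurface $X_1^r+\cdots+X_m^r=0$.
\end{corollary}

Theorem \ref{thm:main} rests on a converse to the Cayley--Bacharach theorem. By the residue theorem, a divisor in $|\O_C(r)\otimes\omega_C^{-1}|$ on a curve $C$ is $\CB(r)$. We show that if the divisor moves in $\P^n$ and remains $\CB(r)$, then the curve must move with it. Call a reduced, connected, local complete intersection curve $C\subset\P^n$ \textbf{$r$-admissible} if
\begin{itemize}
\item[(A1)] $H^1(\I_C(r))=0$;
\item[(A2)] the map $H^0(\I_C(r))\to H^0(N_C^\vee(r))$, $F\mapsto dF$, is surjective;
\item[(A3)] $H^1(\O_C(r)\otimes\omega_C^{-1})=0$.
\end{itemize}
Any such curve satisfies these three conditions once $r\gg0$.

\begin{theorem}\label{thm:converse}
Let $C\subset\P^n$ be $r$-admissible, and let $\Gamma\in|\O_C(r)\otimes\omega_C^{-1}|$ consist of $m>0$ distinct points. Then $\Gamma$ is an $r$-circuit, and every infinitesimal deformation of $\Gamma$ in $\mc{C}_r(n,m)$ lies on a deformation of $C$. Moreover, $\mc{C}_r(n,m)$ has the same singularity type at $\Gamma$ as the Hilbert scheme of curves has at $C$.
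\end{theorem}

When $r$ is large, we can say more about the components and the closure of $\mc{CB}(r)$. Write $H$ for the hyperplane class.

\begin{theorem}\label{thm:components}
Let $\mc{H}$ be a component of the Hilbert scheme of $\P^n$ whose general member $C$ is a smooth connected curve of degree $e$ and genus $g$. Let $r\gg0$, let $0\leq b\leq g$, and put $m=er-2g+2+b$.
\begin{itemize}
\item[(a)] There is a component $\mc{Z}$ of $\overline{\mc{CB}(r)}$ whose general point is a general divisor in $|rH-K_C+E|$, where $E$ is a general effective divisor of degree $b$. Its dimension is $\dim\mc{H}+m-g+b$.
\item[(b)] The tangent space to $\mc{C}_r(n,m)$ at that point has dimension $h^0(N_C(E))+m-g+b$. In particular, if $n\geq2$, $b\geq1$ and $H^1(N_C)=0$, then $\mc{C}_r(n,m)$ is generically non-reduced along $\mc{Z}$.
\end{itemize}
\end{theorem}

Following \cite{LU}, a finite scheme $\xi$ is $\CB(r)$ if every form of degree $r$ that vanishes on a subscheme of colength one vanishes on $\xi$.

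\begin{theorem}\label{thm:smoothing}
Let $C\subset\P^n$ be any local complete intersection curve, possibly non-reduced. Let $r\gg0$ and let $\xi$ be an effective Cartier divisor in $|\O_C(r)\otimes\omega_C^{-1}|$. Then $\xi$ is a smoothable $\CB(r)$ scheme. It is a limit of reduced $\CB(r)$ sets if and only if $C$ is a flat limit of reduced curves.
\end{theorem}

\begin{remark}
Twisted anticanonical divisors are a standard source of Gorenstein algebras. On arithmetically Cohen--Macaulay schemes, and for large twists, Kleppe \cite{Kle} compared their graded deformations with those of the ambient scheme. Theorem \ref{thm:converse} starts instead from a single linear relation, and its hypotheses can be met with $r=3$. To meet them we use a theorem of Wahl \cite{Wah}. Our singularities come from Vakil's surfaces, and the idea of passing from a surface to a very ample curve on it is taken from \cite{FP} and \cite{Vak}.

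Our results concern the parameter space. They do not list all of its components, and they give no new bounds on degrees of irrationality.
\end{remark}

Section \ref{sec:prelim} sets up the scheme of circuits and the deformation theory that we need, and Section \ref{sec:examples} contains examples. We prove Theorem \ref{thm:converse} and two further lemmas in Section \ref{sec:lemmas}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Theorems \ref{thm:components} and \ref{thm:smoothing} are proved in Section \ref{sec:large}. Section \ref{sec:further} collects some open questions.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. A curve is a projective scheme of pure dimension one, and $S_r$ is the space of forms of degree $r$ on $\P^n$. The letter $A$ denotes a local Artin $\C$-algebra. In a small extension $A\to\bar A$, the kernel is spanned by an element $\eps$ with $\mathfrak{m}_A\eps=0$.

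\begin{definition}
A {\bf relation} on a finite set $\Gamma$ is a linear functional $\lambda=\sum_{x\in\Gamma}\lambda_x$ on $H^0(\O_\Gamma(r))$ that vanishes on the image of $S_r$.
\end{definition}

Thus $\Gamma$ is $\CB(r)$ if and only if it has a relation with every $\lambda_x\neq0$. It is an $r$-circuit if and only if, in addition, its space of relations is one-dimensional.

\begin{definition}
Let $\mc{D}\subset\Hilb(\P^n,m)$ be the subscheme defined by the $m\times m$ minors of the evaluation map $S_r\to H^0(\O_\xi(r))$. The {\bf scheme of circuits} $\mc{C}_r=\mc{C}_r(n,m)$ is the open subscheme of $\mc{D}$ whose points are $r$-circuits.
\end{definition}

As sets, $\mc{C}_r\subset\mc{CB}(r)\subset\mc{D}$, so the three agree near any circuit. If $\Gamma_A$ is a deformation of a circuit $\Gamma$ with relation $\lambda$, the cokernel of its evaluation map is the quotient of $A$ by the ideal of minors. Hence $\Gamma_A$ is an $A$-point of $\mc{C}_r$ exactly when $\lambda$ lifts to an $A$-linear relation on $\Gamma_A$. For $A=\C[\eps]$, this gives
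\begin{equation}\label{eqn:tangent}
T_\Gamma\,\mc{C}_r=\Big\{(v_x)\in\bigoplus_{x\in\Gamma}T_x\P^n:\ \sum_x\lambda_x(dF(v_x))=0\text{ for all }F\in H^0(\I_\Gamma(r))\Big\}.
\end{equation}

\begin{definition}
Two pointed schemes, or formal deformation spaces, have the same {\bf singularity type} if their complete local rings become isomorphic after adjoining finitely many formal variables to each. A type is {\bf of finite type over $\mathbb{Z}$} if it occurs at a complex point of a scheme of finite type over $\mathbb{Z}$.
\end{definition}

Smooth morphisms preserve singularity types. We use the following result as a black box.

\begin{theorem}[{\cite[Main Theorem 1.1]{Vak}}]\label{thm:vakil}
Every singularity type of finite type over $\mathbb{Z}$ is the type of the versal deformation space of a smooth projective surface with very ample canonical bundle.
\end{theorem}

\subsection{Basic facts}

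The first is the classical Cayley--Bacharach theorem.

\begin{proposition}[Residues]\label{prop:residues}
Let $C\subset\P^n$ be a local complete intersection curve of degree $e$, and let $\xi\in|\O_C(r)\otimes\omega_C^{-1}|$ be a nonempty Cartier divisor. Then $\xi$ is $\CB(r)$, of length $er+2\chi(\O_C)$. If $C$ is reduced and connected, $\xi$ is reduced and $H^1(\I_C(r))=0$, then $\xi$ is an $r$-circuit.
\end{proposition}

\begin{proof}
The length is given by Riemann--Roch. We have an exact sequence
\[0\to\omega_C\to\O_C(r)\to\O_\xi(r)\to0,\]
with $\O_\xi(r)\cong\omega_\xi$ by adjunction. The composite $\lambda:H^0(\omega_\xi)\to H^1(\omega_C)\to\C$ is the trace map of $\xi$, so it is nonzero on every submodule of length one. It also kills $S_r$. A form vanishing on a subscheme of colength one restricts to an element of such a submodule, and so it vanishes on $\xi$.

Under the further hypotheses, the cokernel of $S_r\to H^0(\O_\xi(r))$ embeds in $H^1(\omega_C)=\C$. So $\lambda$ spans the relations.
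\end{proof}

\begin{proposition}[Sums of powers]\label{prop:fermat}
Let $\Gamma$ be an $r$-circuit of $m$ points spanning $\P^n$. The singularity type of $\mc{C}_r$ at $\Gamma$ occurs on the scheme
\[W=\Big\{(x_1,\dots,x_m)\in(\C^{n+1})^m:\ \sum x_i^r=0\text{ in }\mathrm{Sym}^r\C^{n+1}\Big\}\]
at a spanning tuple. It also occurs on the Fano scheme of $n$-planes in the Fermat hypersurface of degree $r$ in $\P^{m-1}$.
\end{proposition}

\begin{proof}
Let $W^\circ\subset W$ be the open subscheme of tuples that define spanning circuits. Giving a point of $W^\circ$ over a point of $\mc{C}_r$ amounts to choosing an ordering of the points, a generator $\lambda$ of the relations, and an $r$th root $x_i$ of each coefficient of $\lambda$. So $W^\circ\to\mc{C}_r$ is smooth, and its image contains $\Gamma$.

A spanning tuple also defines an injection $\ell\mapsto(\ell(x_i))_i$ from the space of linear forms into $\C^m$. The equations of $W$ say that the Fermat polynomial vanishes on its image. So $W^\circ$ is open in the frame bundle over the Fano scheme.
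\end{proof}

We also recall two standard facts from deformation theory.

\begin{proposition}[Lifting a flag]\label{prop:flag}
Let $Z\subset X\subset\P^n$ be closed subschemes, with $X$ a local complete intersection. Let $A\to\bar A$ be a small extension, let $Z_{\bar A}\subset X_{\bar A}$ be a deformation of the pair, and let $Z_A$ lift $Z_{\bar A}$. There is a class $o\in H^1(N_X\otimes\I_{Z/X})$ that vanishes if and only if $X_{\bar A}$ has a lift containing $Z_A$.
\end{proposition}

\begin{proof}
Locally $X_{\bar A}$ is defined by a regular sequence. Lifting it into the ideal of $Z_A$ gives local lifts $X_\alpha\supset Z_A$. Let $f$ be a local section of $\I_X$, and let $\tilde f$ be a lift of $f$ over $A$ that vanishes on $X_{\bar A}$. Then $\tilde f|_{X_\alpha}=\eps f_\alpha$ with $f_\alpha\in\O_X$. The difference of $X_\alpha$ and $X_\beta$ is the normal field $\nu_{\alpha\beta}$ given by
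\begin{equation}\label{eqn:cocycle}
\nu_{\alpha\beta}(f)=f_\alpha-f_\beta.
\end{equation}
Since $\eps f_\alpha|_Z=\tilde f|_{Z_A}$ for every $\alpha$, this field vanishes on $Z$. Conversely, changing $X_\alpha$ by a normal field that vanishes on $Z$ preserves the inclusion $Z_A\subset X_\alpha$. We take $o$ to be the class of $(\nu_{\alpha\beta})$.
\end{proof}

\begin{proposition}[Lifting a line bundle]\label{prop:pic}
Let $Y$ be smooth and projective, let $A\to\bar A$ be a small extension, and let $Y_A$ be a deformation of $Y$. A line bundle on $Y_{\bar A}$ that restricts to a power of $\omega_Y$ extends to $Y_A$.
\end{proposition}

\begin{proof}
After twisting by a power of the relative canonical bundle, we may assume the bundle is trivial on $Y$. It is then the exponential of a class in $H^1(\mathfrak{m}_{\bar A}\O_{Y_{\bar A}})$. The modules $H^i(\O_{Y_A})$ are free and commute with base change \cite[Th\'eor\`eme 5.5]{Del}, so this class lifts to $H^1(\mathfrak{m}_A\O_{Y_A})$.
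\end{proof}

\section{Examples}\label{sec:examples}

We first explain why we study the local geometry at circuits.

\begin{example}[Four points in the plane]
Four general points of $\P^2$ are $\CB(1)$, and so are four collinear points. A set with exactly three collinear points is not, although it specializes to four collinear points. So $\mc{CB}(1)$ is dense in $\Hilb(\P^2,4)$ but not open. In general $\mc{CB}(r)$ is constructible, but it need not be locally closed away from the circuits.
\end{example}

\begin{example}[Degrees one and two]\label{ex:small}
For $r=1$, the scheme $W$ of Proposition \ref{prop:fermat} is a vector space. For $r=2$, the differential of its equations is $(v_i)\mapsto2\sum x_iv_i$, which is onto $\mathrm{Sym}^2\C^{n+1}$ when the $x_i$ span. So $\mc{C}_1$ and $\mc{C}_2$ are smooth at all spanning circuits, and Theorem \ref{thm:main} fails for $r\leq2$.
\end{example}

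The remaining examples illustrate the theorems and are not used in their proofs.

\begin{example}[Moduli of curves]
Fix $r\geq3$ and embed a smooth curve $C$ of genus $g$ by a high power of an ample line bundle. It is $r$-admissible and cut out by quadrics, by Lemma \ref{lem:ample}. A divisor $\Gamma\in|rH-K_C|$ has more than $2\deg C$ points, so the quadrics through $\Gamma$ cut out $C$. By the proof of Theorem \ref{thm:converse}, these divisors fill an open subset of $\mc{C}_r$ as $C$ varies. The resulting component dominates $\mc{M}_g$, so it is not unirational for large odd $g$ \cite{HM}.
\end{example}

\begin{example}[Plane cubics]
Let $r\gg0$ and take $e=3$ and $g=b=1$ in Theorem \ref{thm:components}. The sets of $3r+1$ points on a plane cubic form a component of dimension $3r+10$, along which the tangent space has dimension $3r+11$.
\end{example}

\begin{example}[A double line]\label{ex:double}
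Let $C\subset\P^3$ have ideal $(x^2,xy,y^2,xz^2-yw^2)$. This is a local complete intersection of degree two with $\chi(\O_C)=3$. A reduced curve of degree two has $\chi\leq2$, so $C$ is not a limit of reduced curves. For $r\gg0$, Theorem \ref{thm:smoothing} gives smoothable $\CB(r)$ schemes of length $2r+6$ outside $\overline{\mc{CB}(r)}$.
\end{example}

\section{Key lemmas}\label{sec:lemmas}

\subsection{Moving the curve with the points}

The obstruction to moving $C$ with $\Gamma$ lies in a large vector space. The point of the proof is that, by Serre duality, each of its coordinates is a value of the Cayley--Bacharach relation.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Proposition \ref{prop:residues}, $\Gamma$ is a circuit. Its relation $\lambda$ is the connecting map
\[H^0(\O_\Gamma(r))\to H^1(\O_C(r)(-\Gamma))=H^1(\omega_C)=\C.\]

Let $\mc{P}$ be the functor of deformations $\Gamma_A\subset C_A$ of the pair such that $\O(\Gamma_A)\cong\O_{C_A}(r)\otimes\omega_{C_A/A}^{-1}$. By (A3), sections of this line bundle lift, so $\mc{P}$ is smooth over the Hilbert scheme at $C$. The trace map $H^1(\omega_{C_A/A})\to A$ gives a relation on $\Gamma_A$ lifting $\lambda$, so there is also a morphism $\mc{P}\to\mc{C}_r$. It suffices to show that this morphism is smooth.

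Let $A\to\bar A$ be a small extension, let $(\Gamma_{\bar A}\subset C_{\bar A})\in\mc{P}(\bar A)$, and let $\Gamma_A$ be a lift of $\Gamma_{\bar A}$ with a relation $\lambda_A$ lifting $\lambda$. Proposition \ref{prop:flag} gives an obstruction $o$ in
\[H^1(N_C(-\Gamma))\cong H^0(N_C^\vee\otimes\omega_C(\Gamma))^\vee=H^0(N_C^\vee(r))^\vee.\]
By (A2), it vanishes provided $\langle o,dF\rangle=0$ for all $F\in H^0(\I_C(r))$.

By (A1), such an $F$ lifts to a form over $\bar A$ vanishing on $C_{\bar A}$. Lift this to any form $\tilde F$ over $A$. On the local lifts $C_\alpha$ we have $\tilde F=\eps f_\alpha$, where $f_\alpha$ is a local section of $\O_C(r)$. On $\Gamma_A$ we have $\tilde F=\eps\varphi$, where $\varphi\in H^0(\O_\Gamma(r))$ is the common restriction of the $f_\alpha$. By \eqref{eqn:cocycle}, $\langle o,dF\rangle$ is the class of the cocycle $(f_\alpha-f_\beta)$ in $H^1(\O_C(r)(-\Gamma))$. Up to sign, this class is $\lambda(\varphi)$. But
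\[0=\lambda_A(\tilde F|_{\Gamma_A})=\eps\,\lambda(\varphi).\]
So $o=0$, and there is a lift $C_A$ containing $\Gamma_A$.

It remains to check that the new pair lies in $\mc{P}(A)$. We have $H^1(\O_C(r))=H^0(\O_C(-\Gamma))^\vee=0$. Together with (A1), this shows that $S_r\otimes A$ surjects onto $H^0(\O_{C_A}(r))$, and that $\lambda_A$ induces a surjection $H^1(\O_{C_A}(r)(-\Gamma_A))\to A$. By relative duality we obtain a map $\O_{C_A}(r)(-\Gamma_A)\to\omega_{C_A/A}$. It is an isomorphism modulo $\mathfrak{m}_A$, hence an isomorphism.
\end{proof}

\subsection{Sufficiently ample embeddings}

Condition (A2) is the delicate one when $r$ is small. Part (c) of the next lemma is due to Wahl \cite{Wah}. We include a short proof, since it shows where the threshold $r\geq3$ comes from.

\begin{lemma}\label{lem:ample}
Fix $r\geq3$. Let $Y$ be a smooth projective variety and $M$ an ample line bundle. There is an integer $j_0\geq1$ such that for all $k\geq j_0$, the bundle $L=M^k$ is very ample and the embedding by $|L|$ has the following properties.
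\begin{itemize}
\item[(a)] $Y$ is projectively normal and its ideal is generated by quadrics.
\item[(b)] $H^1(N_Y^\vee\otimes L\otimes M^j)=0$ for all $j\geq j_0$.
\item[(c)] $H^0(\I_Y(r))\to H^0(N_Y^\vee(r))$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is standard \cite{Mum}. Put $V=H^0(L)$ and let $\Delta\subset Y\times Y$ be the diagonal. The bundle $N_Y^\vee\otimes L$ is the kernel of the map from $V\otimes\O_Y$ to the first-order jets of $L$, so
\[N_Y^\vee\otimes L=p_{2*}(\I_\Delta^2\otimes p_1^*L).\]
The group in (b) therefore embeds in $H^1(\I_\Delta^2\otimes(M^k\boxtimes M^j))$. This vanishes once $k$ and $j$ are both large, by Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}.

For (c), let $Z$ be the $r$th symmetric product of $Y$. The bundle $M^{\boxtimes r}$ descends to an ample bundle $\mc{M}$ on $Z$, with $H^0(\mc{M}^k)=\mathrm{Sym}^rV=S_r$. Consider
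\[\nu:Y\times Y\to Z,\qquad(x,y)\mapsto x+(r-1)y.\]
This map is finite, and it is injective because $r\geq3$.

We claim that the image $\mc{A}$ of $\O_Z\to\nu_*\O_{Y\times Y}$ contains $\nu_*\I_\Delta^2$. This can be checked on completions. At a point with $x\neq y$, we recover coordinates of $x$ from the simple point and coordinates of $y$ by averaging the other $r-1$ points, so $\mc{A}$ is everything. At a point of $\Delta$, choose formal coordinates $z$ on $Y$ and consider the symmetric functions
\[\mu=\frac1r\sum_{i=1}^rz_i,\qquad q_\alpha=\sum_{i=1}^r(z_i-\mu)^\alpha,\]
where $\alpha$ is a multi-index. With $w=x-y$, the functions $(\nu^*\mu,w)$ are coordinates on $Y\times Y$, and
\[\nu^*q_\alpha=\frac{(r-1)^{|\alpha|}+(-1)^{|\alpha|}(r-1)}{r^{|\alpha|}}\,w^\alpha.\]
The coefficient is nonzero for all $|\alpha|\geq2$, again because $r\geq3$. Since $\I_\Delta=(w)$, the claim follows.

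By Serre vanishing, $S_r$ surjects onto $H^0(\mc{A}\otimes\mc{M}^k)$ for $k\gg0$. Hence every element of
\[H^0(N_Y^\vee(r))=H^0(\I_\Delta^2\otimes(L\boxtimes L^{r-1}))\]
has the form $\nu^*F=\frac1r\sum_iX_i\otimes\partial F/\partial X_i$ for some $F\in S_r$. Restricting to $\Delta$ shows that $F$ vanishes on $Y$, and then $\nu^*F=\frac1r\,dF$.
\end{proof}

\subsection{Attaching a rational normal curve}

The following construction raises $n$ by $\rho$ at a cost of only $r\rho$ points.

Let $C\subset\P^n$ be a smooth $r$-admissible curve of degree $e$ and genus $g$, where $r\geq3$. Assume that
\begin{itemize}
\item[$(*)$] $C$ is nondegenerate, projectively normal and scheme-theoretically cut out by quadrics, $H^1(\O_C(1))\neq0$, and $re-2g+1>\max(2g,e)$.
\end{itemize}
Choose $p\in C$ outside the base locus of $|K_C-H|$. By Riemann--Roch,
\begin{equation}\label{eqn:nopole}
H^0(\O_C(1)(p))=H^0(\O_C(1)).
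\end{equation}
Choose coordinates $t,x_1,\dots,x_n$ so that $p=[1:0:\cdots:0]$ and $x_2,\dots,x_n$ vanish on the tangent line to $C$ at $p$. Let $\P'=\P^{n+\rho}$ have further coordinates $y_1,\dots,y_\rho$. Let $R\subset\{x=0\}=\P^\rho$ be the rational normal curve $[t:y_1:\cdots:y_\rho]=[1:u:\cdots:u^\rho]$. Then $C'=C\cup R$ has a single node, at $p$.

\begin{lemma}\label{lem:tail}
Let $\rho\gg0$.
\begin{itemize}
\item[1.] $C'$ is $r$-admissible, and a general $\Gamma\in|\O_{C'}(r)\otimes\omega_{C'}^{-1}|$ is reduced and spans $\P'$.
\item[2.] The Hilbert scheme of $\P'$ at $C'$ and the Hilbert scheme of $\P^n$ at $C$ have the same singularity type.
\end{itemize}
\end{lemma}

\begin{proof}
1. A section of $\O_{C'}(r)$ is given on $C$ and $R$ by forms $F(t,x)$ and $G(t,y)$ with the same coefficient $\gamma$ of $t^r$. It is the restriction of $F+G-\gamma t^r$, which proves (A1).

The bundle $\O_{C'}(r)\otimes\omega_{C'}^{-1}$ has degree $re-2g+1$ on $C$ and $r\rho+1$ on $R$. By $(*)$ it is globally generated and satisfies (A3), so a general $\Gamma$ is reduced. On each component, the number of points of $\Gamma$ exceeds the degree, so $\Gamma$ spans $\P'$.

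For (A2), put $N^\vee=N^\vee_{C'/\P'}$ and use the sequence
\[0\to N^\vee|_R(-p)\to N^\vee\to N^\vee|_C\to0.\]
The restriction of $N^\vee$ to one component consists of the sections of that component's conormal bundle that annihilate the tangent line to the other at $p$ \cite{HH}. Thus
\begin{align*}
N^\vee|_C&=N^\vee_{C/\P^n}\oplus\O_C(-1)(-p)\,dy_1\oplus\bigoplus_{j\geq2}\O_C(-1)\,dy_j,\\
N^\vee|_R(-p)&=N^\vee_{R/\P^\rho}(-p)\oplus\O_R(-1)(-2p)\,dx_1\oplus\bigoplus_{i\geq2}\O_R(-1)(-p)\,dx_i.
\end{align*}

The following forms of degree $r$ vanish on $C'$:
\begin{itemize}
\item forms $F(t,x)$ vanishing on $C$;
\item $y_jG(t,x)$, where $G(p)=0$;
\item $t^{r-2}(ty_j-y_1y_{j-1})$, where $j\geq2$.
\end{itemize}
Their differentials along $C$ are $dF$, $G\,dy_j$ and $t^{r-1}dy_j$. These span $H^0(N^\vee|_C(r))$, by (A2) and projective normality for $C$.

The following forms of degree $r$ vanish on $C'$ and are singular along $C$:
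\begin{itemize}
\item forms $F(t,y)$ vanishing on $R$ with $dF(p)=0$;
\item $x_iG(t,y)$, where $G\in(y_1,\dots,y_\rho)^2$;
\item $y_1t^{r-3}Q(t,x)$, where $Q$ is a quadric vanishing on $C$.
\end{itemize}
Consider their differentials along $R$. The first kind gives all of $H^0(N^\vee_{R/\P^\rho}(r)(-p))$, by Lemma \ref{lem:ample}(c) for $\P^1$. The second gives $\sigma\,dx_i$ for every section $\sigma$ of $\O_R(r-1)$ vanishing twice at $p$. The third gives $y_1t^{r-2}dx_i$ for every $i\geq2$, since the covectors $dQ(p)$ span the conormal space of $C$ at $p$. Together these span $H^0(N^\vee|_R(r)(-p))$. This proves (A2).

\medskip
2. We first make an observation about any deformation $C_A\subset\P'_A$ of $C$. The sections $t,x_1,\dots,x_n$ are a basis of $H^0(\O_C(1))$, hence an $A$-basis of $H^0(\O_{C_A}(1))$. So on $C_A$ each $y_j$ equals a unique linear form in $t,x$ with coefficients in $\mathfrak{m}_A$. It follows that the deformation space of $C$ in $\P'$ is the product of its deformation space in $\P^n$ with a smooth factor.

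Next we show that no deformation $C'_A$ of $C'$ smooths the node, to any order. The complete local ring of $C'_A$ at $p$ is $A[[u,v]]/(uv-s)$, where $u$ and $v$ restrict to parameters on $R$ and $C$. We claim that $s=0$.

By induction on the length of $A$, we may assume $s=\eps s_0$ for a small extension $A\to\bar A$. Then $C'_{\bar A}$ is the union of deformations $C_{\bar A}$ and $R_{\bar A}$. By the observation above, we may change coordinates so that every $y_j$ vanishes on $C_{\bar A}$. By Nakayama's lemma, $y_1/t$ generates the ideal $(u)$ of $C_{\bar A}$ in $C'_{\bar A}$ at $p$. So over $A$ we have
\[y_1/t=u\cdot(\text{unit})+\eps\cdot(\text{regular function}).\]
On the open subscheme of $C'_A$ supported on $C\setminus\{p\}$, we have $y_1=\eps\sigma$ for a section $\sigma$ of $\O_C(1)$ over $C\setminus\{p\}$. Substituting $u=\eps s_0/v$ shows that $\sigma$ has a pole of order exactly one at $p$ if $s_0\neq0$. By \eqref{eqn:nopole}, $s_0=0$, as claimed.

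A deformation of $C'$ is therefore the same as a deformation $C_A$ of $C$ in $\P'$, an $A$-point of $C_A$ lifting $p$, and a deformation of $R$ through that point. The last two choices are unobstructed, since $C$ is smooth and $H^1(N_{R/\P'}(-p))=0$. So the deformation space of $C'$ is smooth over that of $C$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

Fix $r\geq3$ and a singularity type. We construct an $r$-admissible curve whose Hilbert scheme has that type. The curve will be a divisor on a surface. It must be more positive than a hyperplane section, so that it remembers the surface, but only slightly more, so that it is admissible when $r=3$.

\begin{remark}[Setup]
By Theorem \ref{thm:vakil}, choose a smooth surface $Y$, with very ample canonical divisor $K$, whose deformation space has the given type. Let $j_0$ be as in Lemma \ref{lem:ample} for $M=\O_Y(K)$. Take $k\gg j_0$, embed $Y\subset\P^{n_0}$ by $|L|=|kK|$, and choose a smooth curve
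\[C\in|(k+j_0)K|.\]
It is connected. Let $e$ and $g$ be its degree and genus. By Kodaira vanishing,
\begin{equation}\label{eqn:kodaira}
H^1(Y,jK)=0\qquad\text{for }j<0\text{ and for }j\geq2.
\end{equation}
\end{remark}

\subsection{From surfaces to curves}

\begin{proposition}\label{prop:type}
The Hilbert scheme of $\P^{n_0}$ at $C$ has the given singularity type.
\end{proposition}

\begin{proof}
Let $\mc{F}$ be the space of deformations of the pair $C\subset Y$ in $\P^{n_0}$. We show that it is smooth over both the deformation space of $Y$ and the Hilbert scheme at $C$.

Suppose we are given a deformation of the pair over $\bar A$, and an abstract lift $Y_A$ of the surface. The line bundles $\O(1)$ and $\O(C_{\bar A})$ extend to $Y_A$ by Proposition \ref{prop:pic}. Their sections extend by \eqref{eqn:kodaira}. So the embedding and the curve both lift, and the first map is smooth.

By Serre duality, $H^1(N_Y(-C))$ is dual to
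\[H^1\big(N_Y^\vee(K+C)\big)=H^1\big(N_Y^\vee(L+(j_0+1)K)\big),\]
which vanishes by Lemma \ref{lem:ample}(b). So the second map is smooth by Proposition \ref{prop:flag}.
\end{proof}

\begin{proposition}\label{prop:admissible}
The curve $C$ is $r$-admissible and satisfies $(*)$.
\end{proposition}

\begin{proof}
We have $jL-C=((j-1)k-j_0)K$. By \eqref{eqn:kodaira}, $H^1(Y,jL-C)=0$ for all $j\geq0$. Since $Y$ is projectively normal, so is $C$, and (A1) holds. The divisor $L-C$ has no sections, so $C$ is nondegenerate. The divisor $2L-C$ is globally generated and $Y$ is cut out by quadrics, so $C$ is cut out by quadrics. Also $K_C-H=(j_0+1)K|_C$ is effective, so $H^1(\O_C(1))\neq0$.

By adjunction, $(2g-2)/e=(k+j_0+1)/k$, which tends to $1$ as $k$ grows. Since $r\geq3$, we get $re-2g+1>\max(2g,e)$ for $k\gg0$. This gives (A3) and completes $(*)$.

For (A2), we use the sequence
\[0\to N_Y^\vee(rL)|_C\to N_C^\vee(r)\to\O_C(rL-C)\to0.\]
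Let $\sigma\in H^0(N_C^\vee(r))$. We have $rL-2C=((r-2)k-2j_0)K$, so $H^1(Y,rL-2C)=0$. Hence the image of $\sigma$ in $H^0(\O_C(rL-C))$ lifts to $H^0(Y,rL-C)$, and so comes from a form of degree $r$ vanishing on $C$. Subtracting the differential of this form, we may assume that $\sigma\in H^0(N_Y^\vee(rL)|_C)$.

Now $rL-C=L+((r-2)k-j_0)K$, so $H^1(N_Y^\vee(rL-C))=0$ by Lemma \ref{lem:ample}(b). Thus $\sigma$ lifts to $H^0(N_Y^\vee(r))$. By Lemma \ref{lem:ample}(c), it is the differential of a form vanishing on $Y$.
\end{proof}

\subsection{From curves to points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\gg0$ and put $\rho=n-n_0$. By Proposition \ref{prop:admissible}, we may apply Lemma \ref{lem:tail} to $C$. We obtain an $r$-admissible curve $C'\subset\P^n$ of degree $e+\rho$ and arithmetic genus $g$. By Proposition \ref{prop:type} and Lemma \ref{lem:tail}(2), the Hilbert scheme at $C'$ has the given singularity type.

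Let $\Gamma\in|\O_{C'}(r)\otimes\omega_{C'}^{-1}|$ be general. It is reduced and spans $\P^n$. By Theorem \ref{thm:converse}, it is an $r$-circuit at which $\mc{C}_r$ has the given type. Finally,
\[|\Gamma|=r(e+\rho)+2-2g=rn+c,\qquad c=r(e-n_0)+2-2g,\]
and $c$ does not depend on $n$.
\end{proof}

Corollary \ref{cor:fermat} follows from Theorem \ref{thm:main} and Proposition \ref{prop:fermat}.

\section{Components and smoothings for large $r$}\label{sec:large}

Fix $n$ and $e$. Reduced curves of degree at most $e$ in $\P^n$ have finitely many Hilbert polynomials. So there is an integer $j_1$ such that all these curves, and all their flat limits, are $j_1$-regular.

\begin{lemma}\label{lem:limit}
Fix $s$ and let $r\gg0$. Let $C$ be a curve of degree $e$, and let $\xi\subset C$ have length at most $er+s$. Assume that every form of degree $j_1$ vanishing on $\xi$ vanishes on $C$. Suppose $\xi$ is the limit of a one-parameter family of $\CB(r)$ sets $\Gamma_t$.

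Then, after a base change, there is a flat family $C_t\supset\Gamma_t$ with $C_0\supset C$. For general $t$, the curve $C_t$ is reduced of degree $e$, and each of its components contains a point of $\Gamma_t$ lying on no other component.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:banerjee}, $\Gamma_t$ lies on a reduced curve of degree at most $e$. Choose one of least degree; it has the last property in the statement. After a base change, we may take these curves to form a flat family. The limit $C_0$ contains $\xi$ and is cut out by forms of degree $j_1$. So it contains $C$, and its degree is exactly $e$.
\end{proof}

The hypothesis on forms of degree $j_1$ holds for the divisors $\xi$ in both theorems below. Indeed, $\O_C(j_1)(-\xi)$ is a subsheaf of $\omega_C(j_1-r)$, which has no sections for $r\gg0$.

\begin{proof}[Proof of Theorem \ref{thm:components}]
Smooth curves of degree $e$ in $\P^n$ form a bounded family. We take $r$ so large that they are all $r$-admissible, that $H^1(N_C^\vee(r))=0$, and that $er>4g$.

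For a finite set $\Gamma\subset C$, Serre duality identifies the relations with $H^0(K_C+\Gamma-rH)$, the coefficients being the residues along $\Gamma$. So a set of $m$ points of $C$ is a circuit if and only if $\Gamma\in|rH-K_C+E|$, where $E$ is effective of degree $b$, disjoint from $\Gamma$, and $h^0(E)=1$.

\medskip
(a) Consider the triples $(C,E,\Gamma)$ of this kind with $C\in\mc{H}$. Since $b\leq g$, they form a nonempty irreducible family, of dimension $\dim\mc{H}+b+(m-g)$. The set $\Gamma$ determines $C$, as the base locus of the forms of degree $j_1$ through it, and then determines $E$. So the closure $\mc{Z}$ of the locus of these sets has the stated dimension.

To see that $\mc{Z}$ is a component, take a general triple, so that $C$ lies on no other component of the Hilbert scheme. Let $\Gamma_t$ be any family of $\CB(r)$ sets with limit $\Gamma$, and let $C_t$ be as in Lemma \ref{lem:limit}. The cycle of $C_0$ is $C$ with multiplicity one, so the total space of the family is an integral surface. Its special fiber is generically reduced and has smooth reduction. By Hironaka's lemma \cite[Lemma III.9.12]{Har}, such a fiber is reduced, so $C_0=C$. Hence $C_t$ is a smooth member of $\mc{H}$ for general $t$. As $\Gamma_t$ is a circuit on $C_t$, it lies in $\mc{Z}$.

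\medskip
(b) By \eqref{eqn:tangent}, the tangent space has dimension $nm-\operatorname{rk}\delta$, where $\delta$ sends $F\in H^0(\I_\Gamma(r))$ to its differentials at the points of $\Gamma$.

If $\delta(F)=0$, then $F|_C$ is a section of $rH-2\Gamma$, which has negative degree. So $\ker\delta\subset H^0(\I_C(r))$. The latter space has codimension $h^0(K_C-E)=g-b$ in $H^0(\I_\Gamma(r))$. By (A2), the rank of $\delta$ on it is the rank of $H^0(N_C^\vee(r))\to H^0(N_C^\vee(r)|_\Gamma)$. Since $H^1(N_C^\vee(r))=0$, this rank is
\[(n-1)m-h^1(N_C^\vee(K_C-E))=(n-1)m-h^0(N_C(E)).\]
The formula in (b) follows. If $H^1(N_C)=0$, then $\dim\mc{H}=h^0(N_C)$ and $h^0(N_C(E))=\dim\mc{H}+(n-1)b$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
The scheme $\xi$ is a local complete intersection, hence smoothable. By Proposition \ref{prop:residues}, it is $\CB(r)$ of length $m=er+2\chi(\O_C)$, where $e=\deg C$.

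Suppose $C$ is the limit of reduced curves $C_t$. These are local complete intersections for $t$ near $0$. For $r\gg0$, the bundle $\O_C(r)\otimes\omega_C^{-1}$ is globally generated and has no $H^1$. The same then holds on nearby fibers, and the spaces of sections form a vector bundle over the base. A general section on a general fiber has reduced zero scheme, which is $\CB(r)$ by Proposition \ref{prop:residues}. So $\xi\in\overline{\mc{CB}(r)}$.

Conversely, suppose $\xi$ is the limit of $\CB(r)$ sets $\Gamma_t$, and let $C_t$ be as in Lemma \ref{lem:limit}. The kernel of $\O_{C_0}\to\O_C$ has finite length $\ell$, and
\[\chi(\O_{C_t})=\chi(\O_C)+\ell.\]
We must show that $\ell=0$.

Fix a general $t$. Since $r\geq j_1$, Serre duality identifies the relations on $\Gamma_t$ with the maps
\[\sigma:\I_{\Gamma_t/C_t}(r)\to\omega_{C_t}.\]
The coefficient at $x$ is the image of $\sigma$ in the local group $\mathrm{Ext}^1(\O_x(r),\omega_{C_t})$. Choose a relation with all coefficients nonzero. Then $\sigma$ does not vanish identically near any point of $\Gamma_t$. By the last property in Lemma \ref{lem:limit}, it is nonzero on every component of $C_t$, so it is injective with finite cokernel. Comparing Euler characteristics,
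\[er+\chi(\O_{C_t})-m\leq-\chi(\O_{C_t}).\]
Since $m=er+2\chi(\O_C)$, this says that $\ell\leq0$. So $C_0=C$.
\end{proof}

\section{Further considerations}\label{sec:further}

\subsection{Where the pathologies begin}

The constant $c$ in Theorem \ref{thm:main} depends on the singularity, and our construction makes it very large. By \eqref{eqn:bound}, its least conceivable value is $2$.

\begin{question}
For fixed $r\geq3$, what is the least $c$ such that $\mc{C}_r(n,rn+c)$ is singular at a spanning circuit for all $n\gg0$? What is the least $c$ for which it is non-reduced there?
\end{question}

We may also fix $n$ and let $r$ grow. By Theorem \ref{thm:converse}, every singularity of the Hilbert scheme of smooth connected curves in $\P^n$ then occurs on $\mc{C}_r(n,m)$ for some $m$.

\begin{question}
Do the schemes $\mc{C}_r(3,m)$ satisfy Murphy's law as $r$ and $m$ vary?
\end{question}

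\subsection{Other components}

Theorem \ref{thm:components} treats components whose general point is a circuit on a smooth curve. There are also components whose general point lies on a reducible curve. Moreover, Theorem \ref{thm:converse} describes the scheme structure only when $b=0$. For $b>0$, the extra tangent vectors in Theorem \ref{thm:components}(b) come from normal fields with poles along $E$.

\begin{problem}
For $r\gg0$, find a moduli space of curves with extra structure that describes $\mc{C}_r$ near every circuit lying on a curve of fixed degree.
\end{problem}

\subsection{Non-reduced schemes}

Theorem \ref{thm:smoothing} shows that a full description of $\overline{\mc{CB}(r)}$ would decide which local complete intersection curves deform to reduced curves. A more modest goal is the following.

\begin{question}
For $r\gg0$, is the length $2r+6$ in Example \ref{ex:double} the least length of a $\CB(r)$ scheme outside $\overline{\mc{CB}(r)}$?
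\end{question}

\end{document}
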